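\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Bose-Einstein condensation implies ferromagnetism in interacting
spinor Bose gases with ferromagnetic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equilibrium phases of an interacting spin-$F$ Bose gas with a short-range
ferromagnetic (FM) coupling are studied without approximation. We prove that a
coupling of any nonzero strength restricts the breaking of symmetry at every
temperature and density. A phase without magnetization breaks neither the spin
rotation symmetry nor the gauge symmetry, and a magnetized phase retains the
spin-gauge symmetry about its magnetization. Hence every condensate is fully
polarized along a nonzero magnetization, and the FM transition temperature is
never below that of Bose-Einstein condensation. Polar, cyclic, singlet-pair and
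nonmagnetic nematic phases cannot occur.
\end{abstract}

\maketitle

Polarizing a Fermi gas costs kinetic energy, and in Stoner's theory an exchange
coupling must pass a threshold to produce a ferromagnet. Bosons pay no such
price. Without spin-dependent forces, one of their ground states is fully
polarized~\cite{suto,el,yang}, and their magnetization in a field exceeds that
of free spins~\cite{el}. With ferromagnetic (FM) couplings, the ground states of
the spin-1 and spin-2 Bose-Hubbard models are saturated~\cite{kt}.

At positive temperature, magnetic order has to be compared with Bose-Einstein
condensation (BEC). Gu and Klemm~\cite{gk} treated the coupling of spin-1 bosons
as a molecular field, omitted spin-independent forces, and placed the condensate
in the top Zeeman level. They concluded that any coupling gives a Curie
temperature $T_F$ above the BEC temperature $T_c$. Later work does not support
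the strict inequality at weak coupling. Kis-Szab\'o {\it et al.}~\cite{kis}
obtained a separate magnetic transition from the same equation of state only for
large enough couplings. Natu and Mueller~\cite{natu} found a FM instability of
the normal gas, but How and Yip~\cite{how} argued that in a dilute gas a joint
first-order transition preempts it; see also Ref.~\cite{dd}. The statement that
can be expected in general is therefore $T_F\ge T_c$.

All these calculations are approximate, and even $T_F\ge T_c$ does not follow
from symmetry. A condensate can be polar and carry no moment~\cite{ho}, the
thermal cloud could cancel its moment, or order could first appear in a
quadrupole or pair channel~\cite{natu,nsj}. For spin-independent forces,
S\"ut\H{o} related FM order to long permutation cycles~\cite{suto}, and he has
argued that such cycles accompany BEC of spinless particles with positive-type
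potentials~\cite{suto2}. Low-temperature order was recently proved for the
lattice Heisenberg ferromagnet~\cite{oa1} and for spinless hard
spheres~\cite{oa2}. We know of no published theorem that orders the two
transitions of an interacting gas with FM couplings.

Here we prove such a theorem, for every spin, dimension and coupling strength.
It also shows that the spin-gauge symmetry, which Ho found for the mean-field FM
condensate~\cite{ho}, is exact in every pure phase. The magnetization thus
controls all other spin and gauge order parameters, much as it controls phase
coexistence in the Ising model~\cite{lml}.

\medskip
{\sl The model.}--
Consider bosons of spin $F=\frac12,1,\frac32,\dots$ on a $d$-dimensional torus
of integer side $L$ and volume $V=L^d$. With $\hbar^2/2m^*=1$,
\begin{equation}
H=-\sum_i\Delta_i+\sum_{i<j}\big[v({\bf r}_{ij})
  -J({\bf r}_{ij})\,{\bf S}_i\cdot{\bf S}_j\big].
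\label{H}
\end{equation}
The functions $v$ and $J$ are continuous and even, and vanish for
$|{\bf r}|\ge1$. We assume that $J\ge0$ and that $J$ is not identically zero.
The potential $u=v-F^2J$ between parallel spins is assumed superstable:
\begin{equation}
\sum_{i<j}u({\bf r}_{ij})\ge\sum_x(aN_x^2-bN_x),\qquad a>0,
\label{ss}
\end{equation}
where $N_x$ counts the particles in the unit cell at $x\in\mathbb Z^d$. For
example, $u\ge0$ and $u(0)>0$ suffice. Nothing is assumed to be small.

Fix $0<\beta<\infty$. Let $\rho_L$ be the Gibbs state, either canonical with
$N/V$ tending to a positive limit, or grand canonical with $-\mu N$ included in
$H$. Its partition function is $Z$ and its expectation is $\langle\cdot\rangle$.

An {\sl equilibrium state} $\omega$ is a local limit, along some sequence
$L\to\infty$, of states $\Gamma_L$ that are invariant under integer translations
and have relative entropy ${\cal S}(\Gamma_L|\rho_L)=o(V)$. In other words,
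their free energy density is asymptotically minimal. This includes the limits of
$\rho_L$. It also includes the states selected by a linear or quadratic Zeeman
field, or in the grand canonical case by a source of any spinor, that is removed
after the thermodynamic limit.

We check below that $\omega$ is given in each bounded region by a density matrix
of finite mean particle number. Such a state has a unique decomposition
$\omega=\int\varphi\,d\nu(\varphi)$ into ergodic states with the same
property~\cite{ruelle}. These are the {\sl pure phases}. Write $A(x)$ for the
translate of $A$. Ergodicity gives, for bounded local operators,
\begin{equation}
\overline{\varphi\big(A_1(x_1)\cdots A_k(x_k)\big)}
 =\varphi(A_1)\cdots\varphi(A_k),
\label{erg}
\end{equation}
where the bar averages the $x_l$ over a cube whose side tends to infinity. One
of the $x_l$ may be kept fixed. The magnetization ${\bf m}$ of $\varphi$ is its
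mean spin per unit cell.

\smallskip
{\bf Theorem.} {\sl Let $\omega$ be any equilibrium state of Eq.~(\ref{H}).
Almost every pure phase $\varphi$ of $\omega$ has the following properties.

(i) If ${\bf m}\ne0$ and ${\bf e}={\bf m}/|{\bf m}|$, then $\varphi$ is
invariant under the spin-gauge rotations
$\exp[i\theta({\bf e}\cdot{\bf S}-FN)]$, where ${\bf S}$ is the total spin.

(ii) If ${\bf m}=0$, then $\varphi$ is invariant under all spin rotations and
all gauge transformations.}
\smallskip

To compare the transitions, let $N_0$ count the particles of zero momentum and
let $\langle\cdot\rangle_h$ refer to $H-hS^z$. The condensate density and the
spontaneous magnetization are
\[
\overline n_0=\limsup_{L\to\infty}\frac{\langle N_0\rangle}V,\qquad
\overline M=\lim_{h\downarrow0}\limsup_{L\to\infty}
\frac{\langle S^z\rangle_h}V .
\]
We define $T_c$ and $T_F$ as the suprema of the temperatures at which these are
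positive.

\smallskip
{\bf Corollary.} {\sl In a pure phase, $\varphi(\psi_\sigma)\ne0$ requires
${\bf m}\ne0$ and, with the quantization axis along ${\bf m}$, $\sigma=F$.
At every temperature $\overline n_0>0$ implies $\overline M>0$, so that
$T_F\ge T_c$.}
\smallskip

The proof has two parts. The loop expansion gives correlation inequalities for
$\rho_L$, and we first show that $J\not\equiv0$ makes them hold in each pure
phase separately. We then use them to determine the symmetry of that phase.
Constants $C$ do not depend on $L$.

\medskip
{\sl Preliminary analyses.}--
We combine the Feynman-Kac formula~\cite{ginibre} with the loop representation
of T\'oth and Nachtergaele~\cite{toth}. Write each spin $F$ as the symmetric part
of $2F$ spins $\frac12$, called slots. Let $U_\pi$ denote a permutation of slots.
Then ${\bf S}_i\cdot{\bf S}_j=\frac12\sum U_{(pq)}-F^2$, where $p$ and $q$ run
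over the slots of $i$ and $j$. So $H$ extends to labeled particles with
unsymmetrized slots, and commutes with the projector ${\cal P}$ onto physical
states. Operator norms below refer to this larger space.

Expanding in the transpositions gives
\begin{equation}
Z=\int dg\;2^{\#(g)}
\exp\Big[-\int_0^\beta dt\sum_{i<j}(v+F^2J)({\bf r}_{ij})\Big].
\label{loops}
\end{equation}
A configuration $g$ consists of Brownian paths, marks, and a permutation from
${\cal P}$ that joins time $\beta$ to time $0$. A mark exchanges two slots of
different particles and has weight $\frac12J({\bf r}_{ij})dt$. The slot lines
close into $\#(g)$ loops, each of which is either up or down.
Equation~(\ref{loops}) defines a probability measure $P$.

Let $B$ be a finite union of unit cells, and let $\Pi_B$ project onto the states
with no particle in $B$. We use the local operators
\begin{align}
[K,X]=\int&d{\bf r}\,d{\bf r}'\,K({\bf r},{\bf r}')
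 \sum_{\eta,\eta'}X(\eta,\eta')\nonumber\\
&\times\prod_{i=1}^n\psi^\dag_{\eta_i}({\bf r}_i)\;\Pi_B
 \prod_{j=1}^{n'}\psi_{\eta'_j}({\bf r}'_j).
\label{KX}
\end{align}
Here all positions lie in $B$, and $\psi^\dag_{\eta_i}$ creates the spin-$F$ part
of the slot state $\eta_i$. The kernel $K\ge0$ is a bounded function, the
identity, or a tensor product of such kernels. A product of these operators on
disjoint sets is again of this form. A finite real combination of them with
$n=n'$ and real matrices $X$ is called an {\sl observable}.

Insert $[K,X]$ with $n=n'$ into the trace. Exactly $n$ particles then lie in $B$
at time $0$, and they jump with weight $K$. The spin sum gives
$\Tr(U_\pi X)$, where $\pi$ records how the lines leaving their slots return to
them, times a factor $2$ for each other loop. We therefore call an observable
$\sum_j[K_j,X_j]$ {\sl loop positive} if, for each $n$,
\begin{equation}
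\sum_j\Tr(U_\pi X_j)\,K_j\ge0\quad\mbox{for all }\pi .
\label{lp}
\end{equation}
Its insertion gives a nonnegative weight to every configuration.

We write $\langle Af\rangle$ for the expansion with $A$ inserted and with each
configuration multiplied by a function $f$. If $A$ has a nonnegative kernel and
the event $E$ depends only on times in $[0,\beta/2]$ after the jump, then
\begin{equation}
\langle A1_E\rangle\le\|A\|\,P(E)^{1/2}.
\label{schwarz}
\end{equation}
Indeed, let $k$ be the kernel of ${\cal P}e^{-\beta H/2}$ and $k_E$ the part of
it in which $E$ occurs. Since $0\le k_E\le k$ and $k$ is symmetric,
$\|k_E\|_2^2\le\Tr(kk_E)=ZP(E)$. The Schwarz inequality applied to
$Z\langle A1_E\rangle=\Tr(kk_EA)$ gives Eq.~(\ref{schwarz}).

We also use the Gibbs variational principle and the Golden-Thompson inequality,
in the form
\begin{equation}
\Gamma_L(O)\le{\cal S}(\Gamma_L|\rho_L)+\ln\frac{\Tr e^{-\beta H+O}}Z
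\le o(V)+\ln\langle e^O\rangle .
\label{gibbs}
\end{equation}

Next fix a cube $B_0\supset B$ and let $B_j$ be $B_0$ enlarged by $j$ on every
side. We call $B$ with these cubes a {\sl window}; two windows are disjoint if
their cubes $B_3$ are. Fix also an integer $n_*$ and a time
$0<\tau\le\min(1,\beta/2)$. The particles in $B$ at time $0$ are called tagged.
A window with at most $n_*$ tagged particles is {\sl good} if, during $[0,\tau]$,

(a) the tagged particles stay in $B_2$ and end in $B_1$;

(b) the others spend a total time at most $\sqrt\tau$ in $B_3$;

(c) the tagged particles carry no mark.

\noindent It is {\sl bad} if it has at most $n_*$ tagged particles and is not
good. Let $N_{\rm b}$ be the number of its integer translates that are bad.

\smallskip
{\bf Lemma 1.} {\sl There is $\delta(\tau)>0$, tending to $0$ with $\tau$, such
that $\langle e^{tN_{\rm b}}\rangle\le e^{t\delta V}$ for $0\le t\le1$ and large
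$L$.}

{\sl Proof.} Let $\xi_i$ be the largest displacement of particle $i$ during
$[0,\tau]$. We first show that, for a large constant $\kappa$ and uniformly in
$\tau$,
\begin{equation}
\Big\langle\exp\sum_i\big(1+\xi_i^2/\kappa\tau\big)\Big\rangle\le e^{CV}.
\label{disp}
\end{equation}
For fixed paths, the sum over marks and spins is the trace of a permutation times
a time-ordered exponential. By ${\bf S}_i\cdot{\bf S}_j\le F^2$ and
Eq.~(\ref{ss}), it is at most $C^Ne^{-\beta aN^2/V}$.

On a path with total displacement ${\bf y}$ we have
$\xi\le\tau|{\bf y}|/\beta+\xi^0$, where $\xi^0$ belongs to a Brownian bridge from
$0$ to $0$. The variable $\xi^0/\sqrt\tau$ has Gaussian tails uniformly in
$\tau$. So the heat kernel at time $\beta$, weighted by
$e^{1+\xi^2/\kappa\tau}$, is at most $C$ times the heat kernel at time $2\beta$.
The ideal-gas partition function at $2\beta$ is at most $C^{N+V}$, and
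$\sum_NC^{N+V}e^{-\beta aN^2/V}\le e^{C'V}$.

Finally, $Z\ge e^{-CV}$. In the grand canonical case keep the vacuum term. In the
canonical case keep the states with all spins up and the identity permutation,
and use Jensen's inequality. This proves Eq.~(\ref{disp}).

Condition (a) fails in at most $C\sum_i\xi_i^2$ windows, and (b) in at most
$C\sqrt\tau N$. Given the paths, the marks that can violate (c) in the remaining
windows have total intensity at most $C\sqrt\tau V$. Adding a mark multiplies
$2^{\#(g)}$ by at most $2$. Bounding factorial moments, the number $N_{\rm m}$ of
these marks therefore satisfies
\[
\langle e^{\lambda N_{\rm m}}\,|\,{\rm paths}\rangle
\le\exp[2C\sqrt\tau(e^\lambda-1)V].
\]
Each mark spoils at most $C$ windows. Hence, for any $\lambda\ge1$ and all small
enough $\tau$, $\langle e^{\lambda N_{\rm b}}\rangle\le e^{CV}$ with $C$
independent of $\lambda$. Jensen's inequality gives the lemma with
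$\delta=C/\lambda$. $\Box$
\smallskip

The same bounds on partition functions apply in the first inequality of
Eq.~(\ref{gibbs}) with $O=\frac\beta2(-\sum_i\Delta_i+a\sum_xN_x^2)$. They show
that the kinetic energy per volume and $\Gamma_L(N_x^2)$ are bounded. Local
density matrices thus converge in trace norm along subsequences, as claimed
earlier.

By Schur-Weyl duality, a rotation-invariant observable can be written as
\begin{equation}
A=\sum_jc_j[K_j,U_{\pi_j}],\qquad c_j\in\mathbb R .
\label{inv}
\end{equation}
In terms with $n\le1$ we take $\pi_j$ to be the identity, which does not change
the physical operator. Let $|A|$ be the same sum with $|c_j|$ in place of $c_j$,
and let $n_*$ be the largest $n$ that occurs.

We shall attach {\sl factors} to disjoint windows. A factor is a sum of terms,
each consisting of a function of the configuration and possibly an insertion
$[K,U_\pi]$. The functions are indicators of good or bad windows, or functions of
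the configuration in $B_3\times[0,\tau]$. A factor is positive if the functions
in its terms are nonnegative. An equality between factors means equality of
expectations, whatever factors the other windows carry. An inequality means an
inequality of expectations whenever the other factors are positive.

\smallskip
{\bf Lemma 2.} {\sl For $A$ as in Eq.~(\ref{inv}) there is a real function $W$ of
the configuration in $B_3\times[0,\tau]$, bounded uniformly in $L$, such that
$A1_{\rm good}=W$ as factors.}

{\sl Proof.} Consider one term $[K,U_\pi]$ and one ordering of the tagged
particles. Their {\sl history} consists of their jump, their paths in $[0,\tau]$,
and the marks among them in that interval. Fix everything else, including their
positions before the jump and at time $\tau$. Assume that the latter lie in
$B_1$, that (b) holds, and that no mark in $[0,\tau]$ joins a tagged particle to
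an untagged one. Consider only histories that stay in $B_2$.

Let $z_K$ be the total weight of the histories with a jump $K$ and no mark. Let
$z_\pi$ be the total weight of those with no jump whose marks compose to $\pi$.
By (b), the time integral of the interaction of the tagged particles is bounded,
so $z_K\le C(\tau)$.

We also have $z_\pi\ge c(\tau)>0$. Indeed, $J$ is positive on an open set, and
with probability bounded below the free bridges bring prescribed pairs into this
set one after another inside $B_2$. For $n\ge2$, transpositions between slots of
different particles generate all slot permutations. For the identity, the
histories without marks already have weight at least $c(\tau)$.

The two kinds of history connect the slot lines in the same way. Since they stay
in $B_2$, they do not affect the factors of other windows. The insertion can
therefore be replaced by $z_K/z_\pi$ times the indicator of a history of the
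second kind. Summing over orderings and terms gives $W$. $\Box$
\smallskip

This is the only place where $J\not\equiv0$ is used. It turns an operator into a
bounded number, so that $1-\epsilon A$ is a positive factor up to rare events.

\medskip
{\sl Inequalities in a pure phase.}--
Write $t_-=\max(-t,0)$. In the next lemma, $E$ is the event that at least one of
two translates of a smaller window is bad. That window has its own time $\tau_0$,
and the cubes $B_3$ of both translates lie inside the cube $B_0$ of $A$. By
Lemma~1, the number $N_E$ of translates of $E$ that occur satisfies
$\langle e^{tN_E}\rangle\le e^{t\delta'V}$ for $t\le\frac12$, with
$\delta'=2\delta(\tau_0)$.

\smallskip
{\bf Lemma 3.} {\sl Let $A$ be Hermitian and of the form (\ref{inv}). Suppose
that $A\ge-A'1_E$ as factors, where $A'$ is zero or a positive combination of
operators $[K,U_\pi]$. Then in every equilibrium state}
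\begin{equation}
\int\varphi(A)_-\,d\nu\le2\|A'\|\sqrt{\delta'} .
\label{key}
\end{equation}

{\sl Proof.} Select each site of the torus independently with probability $p$.
Let $Y$ consist of the selected sites whose windows are disjoint from those of
all other selected sites. For small $p$, each site belongs to $Y$ with
probability $p'\ge p/2$. Any set $I$ is contained in $Y$ with probability at most
$p^{|I|}$.

Take $\epsilon>0$ so small that $\epsilon|W|\le1$ and
$\epsilon\|A\|\le\frac12$. By Lemma~2,
$1-\epsilon A=(1-\epsilon W)-\epsilon A1_{\rm bad}$. In a product over
$Y'\subset Y$, taking absolute values term by term replaces every such factor by
the positive factor
\begin{align*}
(1-\epsilon W)+\epsilon|A|1_{\rm bad}
&=1-\epsilon A+\epsilon(A+|A|)1_{\rm bad}\\
&\le1+\epsilon A'1_E+2\epsilon|A|1_{\rm bad}.
\end{align*}
The last factor is positive too, so we may apply this inequality to one window
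after another. Expanding and using Eq.~(\ref{schwarz}), we get
\begin{gather*}
\Big\langle\prod_{x\in Y'}[1-\epsilon A(x)]\Big\rangle\le Q_Y,\\
Q_Y=\sum_{I,I'\subset Y}\big(2\epsilon\||A|\|\big)^{|I|}
\big(\epsilon\|A'\|\big)^{|I'|}P_{II'}^{1/2}.
\end{gather*}
Here $I$ and $I'$ are disjoint, and $P_{II'}$ is the probability that all windows
in $I$ are bad and that $E$ occurs at all sites of $I'$.

Put $\alpha=2\epsilon p\||A|\|$ and $\alpha'=\epsilon p\|A'\|$, and let
$\mathbb E$ average over $Y$. The Schwarz inequality for the sum over $I,I'$
gives
\begin{align}
\mathbb EQ_Y&\le e^{(\alpha\sqrt\delta+\alpha'\sqrt{\delta'})V/2}
\big\langle e^{\alpha N_{\rm b}/\sqrt\delta
+\alpha'N_E/\sqrt{\delta'}}\big\rangle^{1/2}\nonumber\\
&\le e^{(\alpha\sqrt\delta+\alpha'\sqrt{\delta'})V}.
\label{Q}
\end{align}
The second line holds for small $\epsilon$, by the Schwarz inequality again and
Lemma~1.

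Now pack $\lfloor L/L'\rfloor^d$ disjoint cubes $q$ of side $L'$ into the torus.
The $A(x)$ with $x\in Y$ commute, so we can define
\[
e^O=\prod_q\Big\{1+\prod_{x\in Y\cap q}[1-\epsilon A(x)]\Big\}.
\]
Then $\langle e^O\rangle\le2^{V/L'^d}Q_Y$. Since $\ln(1-t)\ge-t-t^2$ for
$|t|\le\frac12$,
\[
O\ge\sum_q\Big\{\epsilon\Big(\sum_{x\in Y\cap q}A(x)\Big)_-
-\epsilon^2\|A\|^2|Y\cap q|\Big\}.
\]
Insert this in Eq.~(\ref{gibbs}), average over $Y$ using Jensen's inequality and
Eq.~(\ref{Q}), divide by $V$, and let $L\to\infty$. By convexity and the
translation invariance of each $\varphi$,
\[
\omega\Big[\Big(\sum_{x\in Y\cap q}A(x)\Big)_-\Big]
\ge|Y\cap q|\int\varphi(A)_-\,d\nu .
\]
We obtain
\begin{align*}
\epsilon p'\int\varphi(A)_-\,d\nu\le{}&\frac{\ln2}{L'^d}
+\epsilon^2p\|A\|^2\\
&+\epsilon p\big(2\||A|\|\sqrt\delta+\|A'\|\sqrt{\delta'}\big).
\end{align*}
Let $L'\to\infty$, divide by $\epsilon$, let $\epsilon\to0$, and finally let
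$\tau\to0$. $\Box$
\smallskip

We draw two consequences. Let $\varphi_R$ be $\varphi$ rotated by $R$, and let
$dR$ be the Haar measure. First, {\sl a loop positive observable $A$ satisfies}
\begin{equation}
{\rm Re}\int dR\;\varphi_R(A)\ge0
\label{pos}
\end{equation}
{\sl in almost every pure phase.} Indeed, Eq.~(\ref{lp}) is preserved by taking
adjoints. It is also preserved by averaging over rotations, which commute with
$U_\pi$. In one-particle terms, replacing the averaged matrix by a multiple of
the identity amounts to averaging Eq.~(\ref{lp}) over $\pi$, up to a positive
constant. So Lemma~3 applies with $A'=0$ to the rotation average of $A+A^\dag$.

Second, let $B$ be a cube and let ${\bf S}$ be the total spin of $n\ge1$
particles. Define
\[
{\bf S}_n=[{\rm Id},{\bf S}]/n!,\qquad{\bf S}'_n=[1,{\bf S}],
\]
where $1$ is the constant kernel. The first operator is the spin in $B$ when $B$
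holds $n$ particles. The second also moves the particles. Their expectations
${\bf s}_n=\varphi({\bf S}_n)$ and ${\bf s}'_n=\varphi({\bf S}'_n)$ are real
vectors, and $\sum_n{\bf s}_n=|B|{\bf m}$ converges absolutely. We claim that in
almost every pure phase
\begin{equation}
{\bf m}=0\quad\Longrightarrow\quad{\bf s}_n={\bf s}'_n=0\ \mbox{ for all }n.
\label{van}
\end{equation}

The trace of $U_\pi$ against the $z$ components of two different slots is
positive if they lie in one cycle, and zero otherwise. Hence
$S^z_nS^z_{n'}(y)$ is loop positive for distant $y$. Equations~(\ref{pos}) and
(\ref{erg}) give ${\bf s}_n\cdot{\bf s}_{n'}\ge0$. Thus
$|{\bf s}_n|^2\le|B|\,{\bf m}\cdot{\bf s}_n$, which settles ${\bf s}_n$.

For ${\bf s}'_n$, compare $A_0={\bf S}_n\cdot{\bf S}_n(y)$ with
$A_1={\bf S}'_n\cdot{\bf S}'_n(y)$. Their spin traces are equal and nonnegative.
Suppose the windows at $B$ and $B+y$ are both good for a time $\tau_0$. As in the
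proof of Lemma~2, the histories without marks then have total weight bounded
above if they start with a jump, and bounded below if they do not. So
$A_1\le C_0A_0$ on this event, with $C_0$ depending on $\tau_0$ but not on $y$.

Lemma~3 therefore applies to $A=C_0A_0-A_1$ with $A'=|A_1|$, whose norm does not
depend on $y$ or $\tau_0$. Averaging over $y$ and using convexity and
Eq.~(\ref{erg}), we find
\[
\int\big(C_0|{\bf s}_n|^2-|{\bf s}'_n|^2\big)_-\,d\nu
\le C\sqrt{\delta(\tau_0)} .
\]
The left side is at least the integral of $|{\bf s}'_n|^2$ over the phases with
${\bf s}_n=0$. Letting $\tau_0\to0$ proves Eq.~(\ref{van}).

\medskip
{\sl Exact results.}--
We now prove the theorem. Let $B$ be a cube and let
$D=[K,|\eta\rangle\langle\eta'|]$, where $K$ is the indicator of a product of
rational cubes and $n,n'$ are arbitrary. Each $D$ changes $N$ and $S^z$ by
definite amounts. The expectations of these operators determine the density
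matrix of $\varphi$ in $B$. Let $D_\uparrow$ be $D$ with all slots of $\eta$ and
$\eta'$ set up. Only countably many operators will occur, so we discard a single
null set of phases and fix $\varphi$.

For positive integers $\lambda$ and $n_1$, put
\[
\bm\Sigma={\bf S}'_n+\lambda\sum_{j\le n_1}{\bf S}_j,\qquad
{\bf s}=\varphi(\bm\Sigma),
\]
with ${\bf S}'_0=0$. Let $G$ be the same sum with the spin replaced by the number
of up slots. Then $G\ge0$, and $\varphi_R(G)=\gamma+(R{\bf s})^z$ with a constant
$\gamma\ge|{\bf s}|$. Each term of $G$ forces one slot to be up. Such terms are
called pins; they are also used, in a different way, in Ref.~\cite{oa1}.

Let $G_k=G(x_1)\cdots G(x_k)$, with $B$, $B+y$ and all $B+x_l$ disjoint. We claim
that
\begin{equation}
\big[D_\uparrow D_\uparrow^\dag(y)-DD^\dag(y)\big]G_k
\label{op1}
\end{equation}
is loop positive. If $D$ conserves $N$ but changes $S^z$, then so is
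\begin{equation}
\big[\Sigma^+\Sigma^-(y)+\Sigma^-\Sigma^+(y)-DD^\dag(y)\big]G_k .
\label{op2}
\end{equation}

To see this, fix one term of each $G$ and a permutation $\pi$. Cut the cycles of
$\pi$ at the slots belonging to $B$ and $B+y$. This leaves arcs, each of which is
up or down, and a pinned arc must be up. The cycles that were not cut give a
common nonnegative factor. The operator $DD^\dag(y)$ prescribes the spin of every
arc, so it contributes $0$ or $1$ times this factor. Setting all arcs up is
always allowed, which proves the claim for Eq.~(\ref{op1}).

In Eq.~(\ref{op2}), different numbers of down arcs enter and leave $B$. So if
$DD^\dag(y)$ contributes, some down arc runs between $B$ and $B+y$, and this arc
is not pinned. Set it down and all other arcs up. The resulting term occurs in
$S_n'^+S_n'^-(y)+S_n'^-S_n'^+(y)$, whose constant kernel dominates that of
$DD^\dag(y)$. All remaining terms are nonnegative. This proves the claim.

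Apply Eq.~(\ref{pos}) and average over $y,x_1,\dots,x_k$ by Eq.~(\ref{erg}).
With $w_k(R)=[\gamma+(R{\bf s})^z]^k$, we obtain
\begin{align}
\int dR\,w_k|\varphi_R(D)|^2&\le\int dR\,w_k|\varphi_R(D_\uparrow)|^2,
\label{in1}\\
\int dR\,w_k|\varphi_R(D)|^2&\le2\int dR\,w_k|(R{\bf s})_\perp|^2,
\label{in2}
\end{align}
where $\perp$ denotes the $xy$ component. Equation~(\ref{in2}) applies when $D$
conserves $N$ and changes $S^z$. From these inequalities we shall deduce
\begin{align}
&\varphi(D)=0\ \mbox{ if $D$ conserves $N$ and changes $S^z$},\label{A}\\
&|\varphi(D)|\le|\varphi(D_\uparrow)|\ \mbox{ for every }D.\label{Bb}
\end{align}

Suppose first that ${\bf m}\ne0$, and rotate $\varphi$ so that ${\bf m}$ points
along $+z$. Taking $n_1$ and then $\lambda$ large makes ${\bf s}$ nonzero, with
direction as close to $+z$ as we wish. As $k\to\infty$, the normalized weight
$w_k$ concentrates on the rotations that carry ${\bf s}$ to $+z$. These differ by
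rotations about $z$, which leave $|\varphi_R(D)|$ unchanged. On them
$(R{\bf s})_\perp=0$. So Eqs.~(\ref{A}) and (\ref{Bb}) hold for $\varphi_R$, with
$R$ as close to the identity as we wish. By continuity they hold for $\varphi$.

Suppose next that ${\bf m}=0$. Then ${\bf s}=0$ by Eq.~(\ref{van}), and
Eq.~(\ref{in2}) with $k=0$ gives Eq.~(\ref{A}) for every $\varphi_R$. Hence
$\varphi$ is rotation invariant on operators that conserve $N$. By
Eq.~(\ref{erg}), $|\varphi_R(D)|^2$ is an average of expectations of such
operators, so it does not depend on $R$. Equation~(\ref{in1}) with $k=0$ now
gives Eq.~(\ref{Bb}). In this case both statements hold for any choice of the
$z$ axis.

Finally, let $D$ change $S^z-FN$. Since $D_\uparrow$ does not, the operator
$DD_\uparrow^\dag(y)$ conserves $N$ and changes $S^z$. Its expectation vanishes
by Eq.~(\ref{A}), applied in a larger cube. Averaging over $y$ gives
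$\varphi(D)\varphi(D_\uparrow)^*=0$, and Eq.~(\ref{Bb}) forces $\varphi(D)=0$.
Thus {\sl $\varphi$ is invariant under $\exp[i\theta(S^z-FN)]$}, which is part
(i). For ${\bf m}=0$ this holds about every axis. Combining opposite axes gives
all gauge transformations, and then all rotations. This is part (ii). $\Box$

\smallskip
We turn to the corollary. The spin-gauge rotation multiplies $\psi_\sigma$ by
$e^{i\theta(F-\sigma)}$, which gives its first statement.

Suppose $\overline n_0>0$. Choose a sequence of $L$ that attains it and along
which $\rho_L$ converges to an equilibrium state. Let $\overline\psi_\sigma$ be
the average of the field over a cube of side $L'$. By translation invariance,
$\sum_\sigma\langle\overline\psi{}^\dag_\sigma\overline\psi_\sigma\rangle
\ge\langle N_0\rangle/V$. In each cell, multiply the field on the right by the
projector onto $N_x\le n$. As $\langle N_x^2\rangle\le C$, the resulting error in
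$\overline\psi_\sigma$ has mean square at most $C/n$.

The truncated field is bounded. If almost all phases had ${\bf m}=0$, part (ii)
and Eq.~(\ref{erg}) would make the mean square of its average vanish as
$L\to\infty$ and then $L'\to\infty$. This would give $\overline n_0\le C/n$ for
all $n$. Hence $\int|{\bf m}|\,d\nu>0$. The measure $\nu$ is rotation invariant
by uniqueness, so also $\int|m^z|\,d\nu>0$.

It remains to bound $\overline M$. In a field, a loop with $\ell$ slots at time
$0$ has weight $2\cosh(\beta h\ell/2)$~\cite{suto,toth}. Let $r$ be the mean
density, at $h=0$, of slots on loops with $\ell>\ell_0$. Convexity and Jensen's
inequality give
\[
\beta h\langle S^z\rangle_h\ge\ln\frac{Z_h}Z
\ge Vr\Big(\frac{\beta h}2-\frac{\ln2}{\ell_0}\Big).
\]
At $h=0$ the loops are independently up or down. The spin $S^z$ in a cube of side
$L'$ therefore has mean modulus at most
$\frac12rL'^d+C(\ell_0L'^d)^{1/2}$. Letting $L\to\infty$ and then $L'\to\infty$
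shows that $\liminf_Lr\ge2\int|m^z|\,d\nu$ for every $\ell_0$. Letting
$\ell_0\to\infty$ gives $\overline M\ge\int|m^z|\,d\nu>0$. $\Box$

\smallskip
The theorem says more than the corollary. {\sl A condensate of $k$-particle
clusters must have spin projection $kF$ along ${\bf m}$}, so singlet pairs never
condense. {\sl Quadrupolar and higher multipolar order can occur only in a
ferromagnet}, and is then axially symmetric about ${\bf m}$. As regards spin and
gauge symmetry, the only possible phases are the paramagnet, the normal
ferromagnet, and the FM condensate of particles or of clusters. Apart from
cluster condensates, these are the three phases in the diagram of Ref.~\cite{gk}.

The coupling cannot be dropped. At $J=0$ the symmetry group is $U(2F+1)$, which
turns any condensate into one with an arbitrary spinor. For $F\ge1$ the theorem
is then false wherever the gas condenses. An infinitesimal FM coupling removes
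all of these condensates except the fully polarized ones.

We have not proved that the gas condenses at any given temperature. Nor do we
decide when $T_F>T_c$ holds strictly, or whether these temperatures increase with
the coupling. Lemma~2 uses bounded potentials of finite range, so hard cores and
dipolar forces are not covered.

In conclusion, we have determined which breakings of spin and gauge symmetry are
possible in the interacting spin-$F$ Bose gas (\ref{H}) with a FM coupling of any
strength. Every such breaking requires a magnetization, and every condensate is
fully polarized along it. The mean-field ordering of the two transitions thus
survives, in the form $T_F\ge T_c$, as an exact property of the many-body system.

\end{document}
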